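\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Recoverable robust spanning trees under interval uncertainty:\\
a short proof by single exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hradovich, Kasperski and Zieli\'nski proved that a cheapest pair of spanning trees
with at least $L$ common edges can be found combinatorially in $O(Lm^2n)$ time. This
solves the recoverable robust spanning tree problem with interval costs. We give a
short, self-contained proof of their theorem. Earlier proofs search an auxiliary
digraph for an augmenting path and must then show that all exchanges on the path can
be made at once. Our algorithm stores a pair of trees for each edge it reaches, and
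obtains each new pair from a stored one by a single exchange. The analysis needs no
auxiliary digraph, no augmenting paths and no lemma on simultaneous exchanges. The
only result it quotes is the textbook optimality condition for minimum spanning trees.
\end{abstract}

\section{Introduction}

Consider a connected undirected graph $G=(V,E)$ with $n$ nodes and $m$ edges, and write
$\Phi$ for the family of its spanning trees. Every edge $e$ has a \emph{first stage
cost} $C_e$ and a \emph{second stage cost} $c_e$. A tree $X$ is bought in the first
stage. In the second stage up to $k$ of its edges may be replaced, where
$k\in\{0,\dots,n-1\}$ is the \emph{recovery parameter}. With
$\Phi^k_X=\{Y\in\Phi: |Y\setminus X|\le k\}$, the \emph{recoverable spanning tree
problem} reads
\begin{equation}
\textsc{Rec ST}:\quad
\min_{X\in\Phi}\Big(\sum_{e\in X}C_e+\min_{Y\in\Phi^k_X}\sum_{e\in Y}c_e\Big).
\label{recst}
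\end{equation}
Equivalently, $X$ and $Y$ must share at least $L=n-1-k$ edges. Fixing $X$ gives the
incremental spanning tree problem of~\cite{SAO09}. If the second stage costs are chosen
by an adversary from a set $\mathcal U$ of scenarios $S=(c^S_e)_{e\in E}$, we obtain
the \emph{recoverable robust spanning tree problem}
\begin{equation}
\textsc{Rob Rec ST}:\quad
\min_{X\in\Phi}\Big(\sum_{e\in X}C_e+
\max_{S\in\mathcal U}\min_{Y\in\Phi^k_X}\sum_{e\in Y}c^S_e\Big).
\label{robrecst}
\end{equation}
The \emph{interval uncertainty representation} is the scenario set
$\mathcal U^I=\prod_{e\in E}[c_e,c_e+d_e]$, where $d_e\ge0$.

Let us review what is known about these problems. B\"using~\cite{B11} solved the
interval case in polynomial time for constant $k$. Hradovich, Kasperski and Zieli\'nski
removed the restriction on $k$, first by iterative relaxation of a linear
program~\cite{HKZa} and then by a combinatorial algorithm for \textsc{Rec ST} running in
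$O(Lm^2n)$ time~\cite[Theorem~3]{HKZb}. The latter is the theorem we reprove. Lendl,
Peis and Timmermans~\cite{LPT22} extended it to matroids in two ways. One is a short
reduction to weighted matroid intersection, which passes the work on to an algorithm
such as Frank's~\cite{F81}. The other is a direct primal-dual algorithm, with a much
simpler analysis than that of~\cite{HKZb}. Iwamasa and Takazawa~\cite{IT22} treated
valuated matroids, with a better running time, by means of Murota's augmenting path
algorithm~\cite{M96}. Recent auction methods for matroid
intersection~\cite{BT25,HK26} do without augmenting paths, but on their own they give
only approximate solutions.

The simplest earlier proof we know is the direct one in~\cite{LPT22}. Like~\cite{F81}
and~\cite{HKZb}, it builds a digraph of exchanges that have zero reduced cost, and then
distinguishes two cases. If the digraph has no augmenting path, the dual variables are
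changed and the set of reachable nodes is shown to grow. Otherwise all exchanges on a
shortest augmenting path are made together. That the result consists of two trees is a
separate theorem on simultaneous exchanges. It is quoted from~\cite{F81}
in~\cite{LPT22}, and in~\cite{HKZb} it takes a second auxiliary graph and an analysis
of the possible shapes of the path.

In this paper we keep the dual variables and remove the digraph, the two cases and the
theorem on simultaneous exchanges. The algorithm repeats one step, which raises some
prices and makes one exchange in a stored pair of trees. A comparison of two trees
(Lemma~\ref{ltransfer}) shows that this exchange is always possible.

The ingredients have the following origins. The prices and the way they are raised come
from Frank's weight splitting~\cite{F81}. Lemma~\ref{lcert} is the optimality condition
of~\cite{HKZb}, in the form used in~\cite{IT22}. The proof of Lemma~\ref{ltransfer}
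applies the symmetric exchange property of bases~\cite{Br69}. Considering all edges
that can be reached by successive single replacements is familiar from proofs of the
tree packing theorem~\cite[Section~2.4]{D17}, and our tie-breaking rule takes over the
role of the usual choice of a shortest path. The contribution is the combination of
stored pairs with Lemma~\ref{ltransfer}, which we have not found in earlier work.

Section~\ref{sec1} gives the whole proof for \textsc{Rec ST}, and Section~\ref{sec2}
applies the result to \textsc{Rob Rec ST}.

\section{The recoverable spanning tree problem}
\label{sec1}

A \emph{pair} is an element $P=(X,Y)$ of $\Phi\times\Phi$, and
$\cost(P)=\sum_{e\in X}C_e+\sum_{e\in Y}c_e$. Problem~(\ref{recst}) asks for a cheapest
pair with $|Y\setminus X|\le k$. We write $\chi_A$ for the incidence vector of a set
$A\subseteq E$, abbreviate $\chi_{\{e\}}$ to $\chi_e$, and put
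$\partial P=\chi_Y-\chi_X$. For a vector of \emph{prices} $p\in\mathbb R^E$ let
\[
\cost_p(P)=\cost(P)+p\cdot\partial P=\sum_{e\in X}(C_e-p_e)+\sum_{e\in Y}(c_e+p_e).
\]
The pair $P$ is \emph{$p$-optimal} if it minimizes $\cost_p$ over all pairs, that is,
if $X$ and $Y$ are minimum spanning trees for the costs $C-p$ and $c+p$, respectively.
We say that $p$ \emph{certifies} $P$ if, in addition, all edges of $Y\setminus X$ have
the largest price and all edges of $X\setminus Y$ have the smallest price.

\begin{lem}[Sufficient optimality condition]
\label{lcert}
If $p$ certifies $P=(X,Y)$, then $\cost(P)\le\cost(P')$ for every pair $P'=(X',Y')$
with $|Y'\setminus X'|\le|Y\setminus X|$.
\end{lem}
\begin{proof}
Let $\theta=\max_e p_e-\min_e p_e\ge0$. The two trees of a pair have equal size, so
\begin{equation}
\cost(P')+\theta\,|Y'\setminus X'|\;\ge\;\cost_p(P')\;\ge\;\cost_p(P)
\;=\;\cost(P)+\theta\,|Y\setminus X|.
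\label{ecert}
\end{equation}
The claim follows.
\end{proof}

A \emph{move} $g\to f$ of $P$ either adds $g$ to $X$ and removes $f$ from it, or
removes $g$ from $Y$ and adds $f$ to it, in such a way that the result is a spanning
tree. (The same $g$ and $f$ may give two moves, one in each tree.) Thus the tree $T$
concerned becomes the symmetric difference $T\sd\{g,f\}$, and $\partial P$ changes by
$\chi_f-\chi_g$. The \emph{slack} of the move is the resulting increase of $\cost_p$,
namely
\begin{equation}
C_g-C_f+p_f-p_g\quad\text{in $X$},\qquad c_f-c_g+p_f-p_g\quad\text{in $Y$}.
\label{eslack}
\end{equation}
A move of slack zero is \emph{tight}. The one result we quote is that a spanning tree
is minimum if and only if no replacement of a single edge makes it
cheaper~\cite[Chapter~13]{AMO93}. Hence $P$ is $p$-optimal if and only if all its moves
have nonnegative slack.

The next lemma carries a tight move from one pair to another. Two pairs $(X,Y)$ and
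$(X',Y')$ are said to \emph{differ} on the edges of $(X\sd X')\cup(Y\sd Y')$.

\begin{lem}
\label{ltransfer}
Let $P$ and $Q$ be $p$-optimal pairs, let $g\to f$ be a tight move of $P$, and let
$\partial Q(g)=1$. Then the same move can be made in $Q$ and is tight, or $P$ has a
tight move $h\to f$, where $h\ne g$ is an edge on which $P$ and $Q$ differ.
\end{lem}
\begin{proof}
Let $T$ be the tree of $P$ changed by the move, let $T_1=T\sd\{g,f\}$, and let $T_2$ be
the corresponding tree of $Q$. Both $T_1$ and $T_2$ are minimum for the same costs,
$C-p$ or $c+p$. Since $g$ is in the second tree of $Q$ and not in the first, it belongs
to exactly one of $T_1,T_2$. Deleting $g$ splits that tree into two components. The
path between the ends of $g$ in the other tree has an edge $h\neq g$ joining these
components. Then $h\in T_1\sd T_2$, and
\[
T_1\sd\{g,h\}\qquad\text{and}\qquad T_2\sd\{g,h\}
\]
are spanning trees. Together they cost as much as $T_1$ and $T_2$, so both are minimum.
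If $h=f$, the second one gives the tight move $g\to f$ of $Q$. Otherwise the first one
equals $T\sd\{h,f\}$ and gives a tight move $h\to f$ of $P$. In this case
$h\in T\sd T_2$, because $T$ and $T_1$ agree on $h$.
\end{proof}

Suppose now that $p$ certifies $P=(X,Y)$ and that $X\ne Y$. The following procedure
finds a certified pair with one more common edge. It keeps $P$ fixed, and it grows a
list $R$ of edges, with a pair $P_e$ stored for each $e\in R$. Initially $R$ consists
of the edges of $Y\setminus X$ in any order, and $P_e=P$ for each of them. A move
$g\to f$ \emph{leaves} $R$ if $g\in R$ and $f\notin R$.
\begin{enumerate}
\item Among the moves of $P$ that leave $R$, choose a move $g\to f$ of least slack
      $\delta$. Break ties by taking $g$ as early in $R$ as possible.
\item Add $\delta$ to the price of every edge in $R$.
\item Make the same move in a copy of $P_g$, and call the result $P_f$.
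\item If $f\in X\setminus Y$, return $P_f$ and $p$. Otherwise append $f$ to $R$ and go
      to Step~1.
\end{enumerate}

\begin{lem}
\label{lproc}
All steps of the procedure can be carried out. After at most $m$ rounds it returns a
pair $(X',Y')$ with $|Y'\setminus X'|=|Y\setminus X|-1$ and prices that certify it.
\end{lem}
\begin{proof}
The list $R$ always contains $Y\setminus X$ and is disjoint from $X\setminus Y$. We
show by induction that $p$ keeps certifying $P$ and that every stored pair $P_e$ has
three properties:
\begin{itemize}
\item[(a)] $P_e$ is $p$-optimal;
\item[(b)] $\partial P_e=\partial P+\chi_e-\chi_s$ for some $s\in Y\setminus X$;
\item[(c)] $P_e$ and $P$ differ only on $e$ and on edges listed before $e$.
\end{itemize}
At the start they hold with $s=e$.

\emph{Step 1.} An edge of $Y\setminus X$ closes a cycle with $X$. This cycle is not
contained in $Y$, so it has an edge of $X\setminus Y$. Hence some move leaves $R$. As
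$P$ is $p$-optimal, $\delta\ge0$.

\emph{Step 2.} By~(\ref{eslack}), the slacks of the moves leaving $R$ drop by $\delta$,
and no other slack drops. So $P$ stays $p$-optimal, and the moves that tied in Step~1
are now exactly the tight moves leaving $R$. All prices on $Y\setminus X$ rise and none
on $X\setminus Y$ does, so $p$ still certifies $P$. By~(b), the difference
$\cost_p(P_e)-\cost_p(P)$ depends on $p$ only through $p_e-p_s$, which is unchanged.
Thus (a) is preserved.

\emph{Step 3.} We have $\partial P_g(g)=1$. This is clear if $g\in Y\setminus X$, as
then $P_g=P$. Otherwise $\partial P(g)=0$ and it follows from~(b). Apply
Lemma~\ref{ltransfer} with $Q=P_g$. In its second alternative, $h$ is listed before $g$
by~(c), and $h\to f$ is a tight move leaving $R$. This contradicts the tie-breaking
rule. So the move can be made in $P_g$ and is tight, and $P_f$ inherits (a), (b)
and~(c) from $P_g$, with the same~$s$.

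\emph{Step 4.} Each round except the last lengthens $R$, so there are at most $m$
rounds. In the last one $f\in X\setminus Y$, and (b) shows that $P_f=(X',Y')$ satisfies
\[
Y'\setminus X'=(Y\setminus X)\setminus\{s\},\qquad
X'\setminus Y'=(X\setminus Y)\setminus\{f\}.
\]
Since $p$ certifies $P$ and $P_f$ is $p$-optimal, $p$ certifies $P_f$.
\end{proof}

For an illustration, take the complete graph on $\{1,2,3,4\}$ with $k=1$ and the costs
\[
\begin{array}{c|cccccc}
e   & 12 & 13 & 14 & 23 & 24 & 34\\ \hline
C_e & 4  & 5  & 5  & 0  & 9  & 4\\
c_e & 4  & 0  & 5  & 9  & 0  & 9
\end{array}
\]
The zero prices certify the pair $X=\{12,23,34\}$, $Y=\{12,13,24\}$ of cost $12$.
Starting from $R=(13,24)$, the procedure runs as follows:
\[
\begin{array}{c|l|c|l}
\text{round}&\text{move}&\delta&\text{new pair}\\ \hline
1& 13\to12\text{ in }X&1&P_{12}=(\{13,23,34\},\{12,13,24\})\\
2& 12\to14\text{ in }Y&1&P_{14}=(\{13,23,34\},\{13,14,24\})\\
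3& 14\to34\text{ in }X&1&P_{34}=(\{13,14,23\},\{13,14,24\})
\end{array}
\]
It returns the optimal pair $P_{34}$, of cost $15$. The same graph shows why the
tie-breaking rule is needed. With all costs zero and no such rule, the first two rounds
could be followed by the move $14\to23$ in $X$. This is a move of $P$, but in $P_{14}$
it would create the triangle $\{13,14,34\}$.

We can now state the main result. The case $L=0$ is just two minimum spanning tree
computations, so we assume that $L\ge1$.

\begin{thm}
\label{tmain}
\textsc{Rec ST} can be solved by a combinatorial, strongly polynomial algorithm in
$O(Lm^2n)$ time, where $L=n-1-k$.
\end{thm}
\begin{proof}
Compute minimum spanning trees $X$ for $C$ and $Y$ for $c$. The pair $(X,Y)$ is
cheapest among all pairs, so we are done if $|Y\setminus X|\le k$. Otherwise we start
from $p=0$, which certifies it, and call the procedure $|Y\setminus X|-k\le L$ times.
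By Lemma~\ref{lproc} we obtain a certified pair whose second tree has exactly $k$ edges
outside the first. It is optimal by Lemma~\ref{lcert}.

A pair has $O(mn)$ moves. They are found in $O(mn)$ time by tracing, in each of the two
trees, the path between the ends of each non-tree edge. A round scans these moves once
and copies one pair, so a call takes $O(m^2n)$ time.

Numbers are only added, subtracted and compared, so all prices are integer combinations
of the input costs. They never decrease, and they stay zero on $X\setminus Y$. At the
end of a call $\cost_p(P_f)=\cost_p(P)$, so the largest price is
$p_s-p_f=\cost(P_f)-\cost(P)\le\sum_{e\in E}(|C_e|+|c_e|)$. For rational input, all
numbers therefore have polynomial size.
\end{proof}

The usual bookkeeping of Dijkstra's algorithm lowers the bound to $O(Lm^2)$. For each
$f\notin R$, remember the best move of $P$ from $R$ to $f$ according to the rule in
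Step~1. Step~2 lowers the slacks of all candidates equally, so these records change
only when an edge $g$ joins $R$, and then only the moves starting at $g$ need be
examined. A call thus takes $O(mn)$ time for the updates and $O(m)$ time per round,
which is $O(m^2)$ in total.

\section{The recoverable robust spanning tree problem}
\label{sec2}

For fixed $X$, the inner minimum in~(\ref{robrecst}) is nondecreasing in each $c^S_e$.
Its maximum over $\mathcal U^I$ is therefore attained at $S=(c_e+d_e)_{e\in E}$,
whatever $X$ is. So, as observed in~\cite{HKZb}, the robust problem is \textsc{Rec ST}
with the second stage costs $c_e+d_e$, and Theorem~\ref{tmain} yields the following
result.

\begin{thm}
\textsc{Rob Rec ST} with the scenario set $\mathcal U^I$ and $k<n-1$ can be solved in
$O((n-1-k)m^2n)$ time.
\end{thm}

The approximation algorithms of~\cite[Section~3]{HKZb} for budgeted subsets of
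$\mathcal U^I$ use an algorithm for \textsc{Rec ST} only as a subroutine. The one given
here can be substituted without affecting their guarantees.

\section{Conclusions}

We have proved the $O(Lm^2n)$ bound for \textsc{Rec ST} by an argument that never
exchanges more than one edge of a tree at a time. It uses three properties of spanning
trees: the optimality condition in terms of single replacements, the symmetric exchange
in Lemma~\ref{ltransfer}, and the existence of a move from $Y\setminus X$ to
$X\setminus Y$. The bases of any matroid have all three (see~\cite{Br69} for the
second). The same proof thus shows that the recoverable matroid base problem is
strongly polynomial, a result of~\cite{LPT22}.

If $X$ and $Y$ are bases of two different matroids of equal rank, only the third
property can fail. When no move leaves $R$, the prices on $R$ can be raised without
bound while still certifying $P$, and~(\ref{ecert}) then shows that no pair has more
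common elements than $P$. For $k=0$ the argument therefore also gives a strongly
polynomial algorithm for finding a minimum cost common base of two matroids.

\begin{thebibliography}{99}

\bibitem{AMO93}
R.~K. Ahuja, T.~L. Magnanti, J.~B. Orlin.
\emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.

\bibitem{BT25}
J.~Blikstad, T.-W. Tu.
Efficient matroid intersection via a batch-update auction algorithm.
arXiv:2410.14901, 2024.

\bibitem{Br69}
R.~A. Brualdi.
Comments on bases in dependence structures.
\emph{Bulletin of the Australian Mathematical Society} 1:161--167, 1969.

\bibitem{B11}
C.~B\"using.
\emph{Recoverable Robustness in Combinatorial Optimization}.
PhD thesis, Technische Universit\"at Berlin, 2011.

\bibitem{D17}
R.~Diestel.
\emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{F81}
A.~Frank.
A weighted matroid intersection algorithm.
\emph{Journal of Algorithms} 2:328--336, 1981.

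\bibitem{HKZa}
M.~Hradovich, A.~Kasperski, P.~Zieli\'nski.
The robust recoverable spanning tree problem with interval costs is polynomially
solvable. arXiv:1602.07422, 2016.

\bibitem{HKZb}
M.~Hradovich, A.~Kasperski, P.~Zieli\'nski.
Recoverable robust spanning tree problem under interval uncertainty representations.
arXiv:1606.01342, 2016.

\bibitem{HK26}
C.-C. Huang, Y.~Kobayashi.
Auction-based algorithms for matroid intersection: near-linear query complexity and
constant-pass semi-streaming. arXiv:2609.38685, 2026.

\bibitem{IT22}
Y.~Iwamasa, K.~Takazawa.
Optimal matroid bases with intersection constraints: valuated matroids, M-convex
functions, and their applications. arXiv:2003.02424, 2020.

\bibitem{LPT22}
S.~Lendl, B.~Peis, V.~Timmermans.
Matroid bases with cardinality constraints on the intersection.
\emph{Mathematical Programming} 194:661--684, 2022. arXiv:1907.04741.

\bibitem{M96}
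K.~Murota.
Valuated matroid intersection II: algorithms.
\emph{SIAM Journal on Discrete Mathematics} 9:562--576, 1996.

\bibitem{SAO09}
O.~\c{S}eref, R.~K. Ahuja, J.~B. Orlin.
Incremental network optimization: theory and algorithms.
\emph{Operations Research} 57:586--594, 2009.

\end{thebibliography}

\end{document}
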